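\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\teq}{\mathit{TEQ}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\lk}[1]{\;\overset{#1}{\rule[0.5ex]{2.6em}{0.5pt}}\;}
\newcommand{\Choose}{\textsc{Choose}}
\newcommand{\Read}{\textsc{Read}}
\newcommand{\Test}{\textsc{Test}}

\begin{document}

\title{$3$-Majority Tournaments and the Hardness of Voting with the Fewest Possible Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachmeier et al.\ showed that five well-known voting rules are NP-hard to evaluate for a constant number of voters. For Kemeny's and Slater's rules, this number has recently been reduced to three. We determine the optimal number for the other three rules, together with the exact complexity of winner determination.
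First, membership in the Banks set is NP-complete for three voters, where five were needed before.
Second, membership in the tournament equilibrium set is PSPACE-complete for three voters. Previously, NP-hardness was known for seven voters and PSPACE-hardness for an unbounded number. In our instances, every subtournament has a vertex with at most two dominators, which also answers the main open question of Dickey and Terzoglou.
Finally, ranked pairs winners can be found in polynomial time for up to three voters, while recognizing them is NP-complete for every fixed number of at least four voters. Hardness was known for eight voters and for ten or more.
\end{abstract}

\section{Introduction}

Several prominent voting rules depend only on pairwise majority comparisons and are computationally intractable. Their hardness is usually proved by constructing a digraph and then invoking the theorem of \citet{McGa53} to obtain voters who induce it. In general, the number of these voters must grow with the number of alternatives \citep{Stea59}. Such proofs therefore say nothing about a small committee that ranks a long list of applicants, or about the aggregation of a few search engines \citep{DKNS01}.

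\citet{BBG+19} showed that hardness persists for small electorates. They proved NP-hardness of the Banks set for 5 voters, of the tournament equilibrium set ($\teq$), Slater's rule, and Kemeny's rule for 7 voters, and of ranked pairs for 8 voters and for 10 or more. This raises the question of how many voters each rule really needs in order to be hard.

For two of the rules, the answer is known. \citet{Pete26} and \citet{Mada26} proved that computing a Kemeny ranking is NP-hard for three voters, which is optimal. All majority margins in their instances equal one, so the same holds for Slater rankings. For the other three rules, the numbers of Bachmeier et al.\ have, to our knowledge, not been improved. There has been progress in another direction: \citet{DiTe26} showed that $\teq$ is PSPACE-complete when the number of voters is unrestricted. Their result holds even if every subtournament has a vertex with at most three dominators, and their main open question is whether two dominators suffice.

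In this paper, we settle the three remaining rules for every number of voters. We begin with a way of describing three-voter tournaments by intervals on a line (Section~\ref{sec:three}). In Section~\ref{sec:hardness}, we show that three voters make the Banks set NP-complete (Theorem~\ref{thm:banks}) and $\teq$ PSPACE-complete (Theorem~\ref{thm:teq}). The latter theorem holds with two dominators, so a single reduction strengthens both earlier results on $\teq$. Ranked pairs behaves differently: it is tractable for three voters (Theorem~\ref{thm:rp-easy}) and NP-complete from four voters on (Theorem~\ref{thm:rp-hard}). Table~\ref{tbl:results} in Section~\ref{sec:conclusion} collects the resulting thresholds.

Bachmeier et al.\ obtained their bounds by decomposing the digraphs of existing reductions into parts that two voters can induce. Each part costs two more voters, which leaves little room at the bottom of the range. Like \citet{Pete26}, we instead design new reductions around what a very small electorate can express.

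\section{Preliminaries}

A \emph{profile} consists of $k$ linear orders, one for each voter, over a finite set $V$ of alternatives. The \emph{margin} $\mu(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. We say that $x$ \emph{beats} $y$, written $x\to y$, if $\mu(x,y)>0$. The pair $(x,y)$ is \emph{unanimous} if $\mu(x,y)=k$. In this case, $x$ is a \emph{Pareto dominator} of $y$. For odd $k$, the relation $\to$ is a tournament, which is said to be \emph{induced} by the profile. We identify a subset $S\subseteq V$ with its subtournament and write $\dom_S(x)=\{y\in S: y\to x\}$ for the \emph{dominators} of $x$ in $S$.

The \emph{winner problem} of a rule asks, given a profile and an alternative, whether the rule selects that alternative. Adding two voters with opposite preferences changes no margin. Hardness for $k$ voters thus implies hardness for $k+2$ voters for all rules considered here.

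Preferences are written as lists from best to worst. The symbol $\prod_{i=1}^n$ denotes concatenation in increasing order of $i$, and $\prod_{i=n}^1$ in decreasing order. A set $X$ that appears in a list is enumerated in a fixed order, and $\rev X$ is the reverse enumeration.

We reduce from \textsc{3Sat}, which is NP-complete \citep{Karp72}, and from its quantified version, which is PSPACE-complete \citep{StMe73}. Formulas have variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$. We may assume that every variable occurs and that every clause has one to three literals, over distinct variables. For the Banks set and for ranked pairs, each occurrence of a literal will be an alternative. We let $O_i$ and $\bar O_i$ be the sets of occurrences of $x_i$ and $\neg x_i$, respectively, and $K_j$ the set of occurrences in $C_j$.

\section{Majority Tournaments of Three Voters}\label{sec:three}

Two voters induce exactly the containment orders of intervals \citep{DuMi41}, and a third voter decides the pairs on which they disagree. This gives the following geometric form of the sufficient condition for three voters due to \citet{BBG+19}. Single points count as intervals.

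\begin{lemma}\label{lem:intervals}
Let $V$ be a finite set of closed intervals with pairwise distinct left endpoints and pairwise distinct right endpoints, and fix a linear order on $V$, called \emph{height}. Let $x\to y$ if $x$ contains $y$, or if neither contains the other and $x$ is higher than $y$. This tournament is induced by three voters.
\end{lemma}

\begin{proof}
Voter 1 ranks by height, voter 2 by increasing left endpoint, and voter 3 by decreasing right endpoint. Voters 2 and 3 both prefer $x$ to $y$ if and only if $x$ contains $y$. On all pairs without containment they disagree, and voter 1 decides.
\end{proof}

Deciding whether a tournament is induced by three voters is NP-complete \citep{BrFr26}. This does not affect us, because all our reductions output the profile itself.

\section{Hardness of Voting with Three and Four Voters}\label{sec:hardness}

We treat the three rules in turn. The Banks set and $\teq$ are defined on tournaments, so we state the results about them for odd $k$. Both rules are trivial for one voter.\footnote{One may also consider an even number of voters whose majority relation happens to be a tournament. A voter supports at most two arcs of a $3$-cycle, so for $k\in\{2,4\}$ this tournament is transitive. For even $k\ge6$, Theorems~\ref{thm:banks} and~\ref{thm:teq} carry over by duplicating each of the three voters and adding opposite pairs.}

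\subsection{The Banks Set}

The \emph{Banks set} consists of the top vertices of the inclusion-maximal transitive subtournaments \citep{Bank85}. Its winner problem is NP-complete \citep{Woeg03}, and \citet{BBG+19} realized the reduction of \citet{BFHM10} with five voters. As in these proofs, we use the dominators of the decision vertex $c$ as constraints. The vertex $c$ is in the Banks set if and only if
\begin{equation}\label{eq:banks}
\parbox{0.85\textwidth}{there is a transitive set $B$ of vertices beaten by $c$ such that every dominator of $c$ is beaten by some member of $B$.}
\end{equation}
Indeed, no vertex beats all members of a maximal transitive set. Conversely, if $B$ is as in \eqref{eq:banks}, then every maximal transitive superset of $B\cup\{c\}$ has top vertex $c$.

\begin{theorem}\label{thm:banks}
For every fixed odd $k\ge3$, the winner problem of the Banks set is NP-complete for $k$ voters.
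\end{theorem}

\begin{proof}
The set $B$ is a certificate. For hardness, take an instance of \textsc{3Sat}. The alternatives are $c$, the occurrences, a vertex $z_j$ for each clause, and, for each variable, four \emph{helpers} $h_i^1,\dots,h_i^4$ and three vertices $t_i^1,t_i^2,t_i^3$. The voters are
\begin{align*}
1:\quad& z_1\cdots z_m\quad c\quad \prod_{i=1}^n\bigl(h_i^1\,t_i^1\,O_i\,h_i^2\,h_i^3\,t_i^2\,\bar O_i\,h_i^4\,t_i^3\bigr),\\
2:\quad& \prod_{i=n}^1\bigl(h_i^4\,t_i^3\,h_i^3\,h_i^2\,t_i^2\,h_i^1\,t_i^1\bigr)\quad \prod_{j=1}^m\bigl(K_j\,z_j\bigr)\quad c,\\
3:\quad& \prod_{i=1}^n\bigl(t_i^1\,t_i^2\,t_i^3\bigr)\quad c\quad \prod_{j=m}^1\bigl(\rev{K_j}\,z_j\bigr)\quad \prod_{i=1}^n\bigl(h_i^2\,h_i^1\,h_i^4\,h_i^3\bigr).
\end{align*}
The vertex $c$ beats exactly the helpers and the occurrences. Call this set $W$. We first determine which members of $W$ beat the dominators of $c$.
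\begin{itemize}
\item Voter 1 prefers $z_j$ to all of $W$. The members of $W$ that voters 2 and 3 both prefer to $z_j$ are those of $K_j$. So $\dom_W(z_j)=K_j$.
\item Voter 3 prefers each $t_i^r$ to all of $W$. Intersecting the orders of voters 1 and 2 gives $\dom_W(t_i^1)=\{h_i^1\}$, $\dom_W(t_i^2)=\{h_i^2,h_i^3\}$, and $\dom_W(t_i^3)=\{h_i^4\}$.
\end{itemize}
Voters 2 and 3 disagree on every pair in $W$ that involves an occurrence, and voters 1 and 2 disagree on every pair of helpers. Hence the tournament on $W$ follows the order of voter 1, except for the arcs $h_i^2\to h_i^1$ and $h_i^4\to h_i^3$.

Suppose that $B$ satisfies \eqref{eq:banks}. Then $B$ contains $h_i^1$, $h_i^4$, and at least one of $h_i^2$ and $h_i^3$. Every $o\in O_i$ lies on the cycle $h_i^1\to o\to h_i^2\to h_i^1$, and every $o\in\bar O_i$ on the cycle $h_i^3\to o\to h_i^4\to h_i^3$. So $B$ does not meet both $O_i$ and $\bar O_i$. Since $B$ meets every $K_j$, the formula is satisfiable.

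Conversely, given a satisfying assignment, list $h_i^1\,O_i\,h_i^4\,h_i^3$ if $x_i$ is true and $h_i^2\,h_i^1\,\bar O_i\,h_i^4$ if it is false. Concatenate these lists for $i=1,\dots,n$. Every vertex in the resulting list beats all later ones, and the listed vertices form a set $B$ as in \eqref{eq:banks}.
\end{proof}

\subsection{The Tournament Equilibrium Set}

The \emph{tournament equilibrium set} is defined recursively \citep{Schw90}. Let $\teq(\emptyset)=\emptyset$. In a nonempty tournament $S$, we say that $x$ \emph{leads to} $y$ if $y\in\teq(\dom_S(x))$. A nonempty set is \emph{retentive} if it contains every vertex that one of its members leads to, and $\teq(S)$ is the union of the inclusion-minimal retentive sets. The word \emph{reachable} will always refer to the relation ``leads to''.

\citet{BFHM10} proved NP-hardness of the winner problem, \citet{BBG+19} did so for seven voters, and \citet{DiTe26} proved PSPACE-completeness. Our reduction shares several ideas with these works. A chain of high vertices that forces the recursion through a sequence of levels goes back to Brandt et al. Dickey and Terzoglou evaluate both values of a variable on a single copy of the remaining tournament, combine the answers in parallel or in series, and isolate subproblems by two-vertex shields. The main new task is to carry truth values from variables to clauses within the limits of Lemma~\ref{lem:intervals}, with no interval contained in more than two others.

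We need only the following properties of $\teq$. Part (c) is a variant of the return-path criterion of Dickey and Terzoglou.

\begin{lemma}\label{lem:teq}
Let $S$ be a tournament, $g\in S$, and $U=\dom_S(g)$.
\begin{enumerate}
\item[(a)] Every retentive set meets $U\cup\{g\}$. In particular, $\teq(S)=\{g\}$ if $U=\emptyset$.
\item[(b)] A vertex $x\neq g$ that beats all of $U$ leads to $g$ and to no other vertex.
\item[(c)] Suppose that every $u\in U$ leads to a vertex that beats all of $U$. Then $\teq(S)$ is the set of vertices reachable from $g$.
\item[(d)] If $U=\{u\}$ and $\dom_S(u)\ne\emptyset$, then $\teq(S)=\{g,u\}\cup\teq(\dom_S(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on $|S|$. Let $X$ be retentive and $x\in X$. If $x\notin U\cup\{g\}$, then $g\in\dom_S(x)$. The set $\teq(\dom_S(x))\subseteq X$ is retentive in $\dom_S(x)$, so it meets $U\cup\{g\}$ by induction. If $U=\emptyset$, then $\{g\}$ is itself retentive and hence is the only minimal retentive set.

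In (b), $g$ belongs to $\dom_S(x)$ and has no dominator there, so (a) applies.

In (c), parts (a) and (b) show that every retentive set contains $g$. It therefore contains all vertices reachable from $g$, and these form a retentive set.

In (d), the hypothesis of (c) holds. The vertex $g$ leads only to $u$, the vertex $u$ leads to the members of $\teq(\dom_S(u))$, and by (b) these lead only to $g$.
\end{proof}

\paragraph{The construction.}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$, and let $d_i$ be the number of clauses in which the variable $x_i$ occurs. We define a tournament $T_\Phi$ on a set $V$ of intervals by means of Lemma~\ref{lem:intervals}. There are three kinds of intervals: \emph{points} at integer positions, \emph{links} $[p-\frac13,p+\frac43]$ that join two consecutive positions $p$ and $p+1$, and \emph{caps} $[p-\frac14,p+\frac14]$ on one position $p$. A link contains the points and caps at its two positions, a cap contains the point at its position, and there are no other containments.

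For each variable $x_i$ and each clause $C_j$, we place the following rows on the line, far apart from each other. Lines denote links, and $\circ$ is a position without a point.
\begin{gather*}
\circ\lk{\rho(a_i)}a_i\lk{v_i}q_i\lk{u_i}b_{i,1}\lk{\rho(b_{i,1})}b_{i,2}\ \cdots\ b_{i,2d_i}\lk{\rho(b_{i,2d_i})}\circ\\[1ex]
g_j\lk{w_j}f_j\lk{\rho(f_j)}z_j
\end{gather*}
The link $\rho(a_i)$ exists only if $Q_i=\exists$. There is a cap $w_j'$ on $g_j$, and there is an isolated point $a_0$, which is the decision vertex.

The \emph{tokens} are $a_0$ and the $a_i$ with $Q_i=\forall$. The \emph{bits} are the $b_{i,r}$, the $f_j$, and the $a_i$ with $Q_i=\exists$. The link $\rho(b)$ is the \emph{reader} of the bit $b$. We write $\nxt(b)$ for the other point in $\rho(b)$, if there is one.

If $C_j$ is the $h$-th clause in which the variable $x_i$ occurs, then this literal of $C_j$ \emph{owns} the bits $b_{i,2h-1}$ and $b_{i,2h}$. Its \emph{tested} bit is $b_{i,2h-1}$ if the literal is negative and $b_{i,2h}$ if it is positive.

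All vertices except the tokens and the $z_j$ are grouped into \emph{stages}. Each stage has \emph{guards}, which are points, and \emph{erasers}, which are links or caps. Each stage also has its own new isolated point $s$ with a cap $e$. The three types of stages are as follows, where $\beta_1,\dots,\beta_\ell$ are the tested bits of $C_j$.
\begin{center}
\begin{tabular}{lll}
\toprule
Stage & Guards (high to low) & Erasers (high to low)\\
\midrule
$\Choose(i)$ & $q_i,\ s$ & $e,\ u_i,\ v_i$\\
$\Read(b)$ & $b,\ s$ & $e,\ \rho(b)$\\
$\Test(j)$ & $\beta_1,\dots,\beta_\ell,\ g_j,\ s$ & $e,\ w_j',\ \rho(\beta_\ell),\dots,\rho(\beta_1),\ w_j$\\
\bottomrule
\end{tabular}
\end{center}
The sequence of stages begins, for $i=1,\dots,n$, with $\Choose(i)$, followed by $\Read(a_i)$ if $Q_i=\exists$. It continues, for $j=1,\dots,m$, with
\begin{enumerate}
\item $\Read(b)$ for each untested bit $b$ owned by a positive literal of $C_j$,
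\item $\Test(j)$,
\item $\Read(b)$ for each untested bit $b$ owned by a negative literal of $C_j$, and
\item $\Read(f_j)$.
\end{enumerate}
Number the stages $1,\dots,L$. Every bit $b$ is a guard of exactly one stage. It lies in $\rho(b)$ and in exactly one other link, which belongs to an \emph{earlier} stage.

Finally, the height order is, from top to bottom:
\begin{enumerate}
\item the guards of stages $1,2,\dots,L$,
\item the points $z_1,\dots,z_m$,
\item the tokens, by decreasing index, and
\item the erasers of stages $L,L-1,\dots,1$.
\end{enumerate}
An interval is always lower than the intervals it contains. Thus all arcs of $T_\Phi$ point downwards, except that every interval beats those it contains.

\paragraph{States.}
We view the recursion of $\teq$ as a computation whose memory records which points are still present. Passing to the dominators of an eraser deletes the intervals it contains and also all lower erasers. The first effect moves information along a row. The second moves it between rows: using the reader of a tested bit deletes $w_j$, wherever $w_j$ lies on the line.

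A \emph{state at time $t$}, for $1\le t\le L+1$, is a set obtained from $V$ by removing all vertices of the stages before $t$, and possibly some further bits, points $z_j$, and tokens other than $a_0$. Let $S$ be a state at time $t\le L$, and let $S^-$ be $S$ without the vertices of stage $t$. We define the following states at time $t+1$.
\begin{itemize}
\item For a stage $\Read(b)$, the state $S^+$ arises from $S^-$ by removing $\nxt(b)$, provided that $b\in S$ and $\nxt(b)$ exists.
\item For a stage $\Test(j)$, the state $S^+$ arises from $S^-$ by removing $\nxt(\beta)$, where it exists, for each tested bit $\beta\in S$ of $C_j$. If $S$ contains no tested bit of $C_j$, we remove $f_j$ instead.
\item For a stage $\Choose(i)$, we let $S^1=S^-\setminus\{b_{i,1}\}$ and $S^0=S^-\setminus\{a_i\}$.
\end{itemize}

The vertices $s$ and $e$ of stage $t$ clear away unused erasers. If $S'$ is any state at time $t+1$ and $J$ is any set of erasers of stage $t$ other than $e$, then
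\begin{equation}\label{eq:clear}
\teq\bigl(S'\cup J\cup\{s,e\}\bigr)=\{s,e\}\cup\teq(S').
\end{equation}
Indeed, in this subtournament $e$ is the only dominator of $s$, and the dominators of $e$ are exactly the members of $S'\ne\emptyset$. So Lemma~\ref{lem:teq}(d) applies.

\begin{lemma}\label{lem:step}
Let $S$ be a state at time $t$, where stage $t$ is a $\Read$ or $\Test$ stage. Then $\teq(S)$ consists of $\teq(S^+)$ and some vertices of stage $t$. For a stage $\Read(b)$ with $b\in S$, we have $b\in\teq(S)$.
\end{lemma}

\begin{proof}
Consider $\Read(b)$. If $b\notin S$, then $S=S^+\cup\{\rho(b),s,e\}$ and \eqref{eq:clear} applies. If $b\in S$, then $b$ is the highest vertex of $S$. Its only dominator is $\rho(b)$, because the other link that contains $b$ belongs to an earlier stage. Since $\dom_S(\rho(b))=S^+\cup\{s,e\}$, the claim follows from Lemma~\ref{lem:teq}(d) and \eqref{eq:clear}.

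Now consider $\Test(j)$, and suppose first that $S$ contains a tested bit. The highest such bit $\beta$ has $\rho(\beta)$ as its only dominator. We apply Lemma~\ref{lem:teq}(d) and pass to the dominators of $\rho(\beta)$. This removes $\beta$, $\nxt(\beta)$, $\rho(\beta)$, and the lower erasers, among them $w_j$. The other tested bits in $S$ remain, as they lie in other rows. So do their readers, which are higher than $\rho(\beta)$. We repeat this step for each tested bit in $S$. Afterwards, $g_j$ is the highest vertex and $w_j'$ is its only dominator. The remaining dominators of $w_j'$ form the set $S^+\cup\{s,e\}$. One more application of Lemma~\ref{lem:teq}(d), together with \eqref{eq:clear}, proves the claim.

Suppose next that $S$ contains no tested bit. Then $\dom_S(g_j)=\{w_j,w_j'\}$, and $w_j\to w_j'$ by containment. Moreover,
\[
\dom_S(w_j)=S^+\cup\{\rho(\beta_1),\dots,\rho(\beta_\ell)\}\cup\{s,e\},\qquad
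\dom_S(w_j')=S^-\cup\{w_j\}\cup\{s,e\}.
\]
By \eqref{eq:clear}, both $w_j$ and $w_j'$ lead to $s$, which beats them both. By Lemma~\ref{lem:teq}(c), $\teq(S)$ is the set of vertices reachable from $g_j$. Now $g_j$ leads only to $w_j$, and $w_j$ leads exactly to the members of $\{s,e\}\cup\teq(S^+)$. As $f_j\notin S^+$, all of these beat both $w_j$ and $w_j'$, so they lead only to $g_j$. Hence $\teq(S)=\{g_j,w_j,s,e\}\cup\teq(S^+)$.
\end{proof}

A $\Choose$ stage always evaluates $S^1$, and it evaluates $S^0$ only if the first evaluation selects $a_i$.

\begin{lemma}\label{lem:choose}
Let $S$ be a state at the time of $\Choose(i)$, and let $a_h$ be a token with $h<i$. Then $a_h\in\teq(S)$ if and only if
\[
a_h\in\teq(S^1)\qquad\text{or}\qquad\bigl(a_i\in\teq(S^1)\text{ and }a_h\in\teq(S^0)\bigr).
\]
\end{lemma}

\begin{proof}
We have $\dom_S(q_i)=\{u_i,v_i\}$ with $u_i\to v_i$, and
\[
\dom_S(u_i)=S^1\cup\{s,e\},\qquad \dom_S(v_i)=S^0\cup\{u_i\}\cup\{s,e\}.
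\]
By \eqref{eq:clear}, $u_i$ leads exactly to the members of $\{s,e\}\cup\teq(S^1)$, and $v_i$ exactly to those of $\{s,e\}\cup\teq(S^0)$. Since $s$ beats $u_i$ and $v_i$, Lemma~\ref{lem:teq}(c) shows that $\teq(S)$ is the set of vertices reachable from $q_i$. The vertex $q_i$ leads only to $u_i$. Every vertex outside $\{q_i,u_i,v_i,a_i,b_{i,1}\}$ beats both $u_i$ and $v_i$, and so leads only to $q_i$.

If $a_i\notin\teq(S^1)$, it follows that $\teq(S)=\{q_i,u_i,s,e\}\cup\teq(S^1)$, because $b_{i,1}\notin S^1$. This proves the claim in this case.

Suppose that $a_i\in\teq(S^1)$, so that $a_i$ is reachable. The set $\dom_S(a_i)$ contains $q_i$, $s$, and $v_i$, but not $u_i$. Within this set, $v_i$ is the only dominator of $q_i$, and $s$ beats $v_i$. By Lemma~\ref{lem:teq}(d), $a_i$ leads to $v_i$. Hence $\teq(S)$ contains both $\teq(S^1)$ and $\teq(S^0)$. Conversely, if $a_h\in\teq(S)$, then some vertex leads to $a_h$. It is not one of $q_i$, $a_i$, and $b_{i,1}$, since these points are higher than $a_h$ and therefore beat it. So it is $u_i$ or $v_i$, and $a_h$ belongs to $\teq(S^1)$ or $\teq(S^0)$.
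\end{proof}

\begin{theorem}\label{thm:teq}
For every fixed odd $k\ge3$, the winner problem of $\teq$ is PSPACE-complete for $k$ voters. This holds even if every nonempty subtournament has a vertex with at most two dominators.
\end{theorem}

\begin{proof}
The recursive definition has depth at most $|V|$ and can be evaluated in polynomial space. The tournament $T_\Phi$ has $O(n+m)$ vertices, and Lemma~\ref{lem:intervals} yields three voters who induce it. Every interval is contained in at most two others, so the highest vertex of any subtournament has at most two dominators in it. It remains to show that $a_0\in\teq(T_\Phi)$ if and only if $\Phi$ is true.

Let $0\le i\le n$ and $\alpha\in\{0,1\}^i$. Let $\Phi_\alpha$ be the quantified formula that remains after setting $x_1,\dots,x_i$ according to $\alpha$. Start from the state $V$ and run through the stages that belong to $x_1,\dots,x_i$, passing from $S$ to $S^{\alpha_h}$ at $\Choose(h)$ and to $S^+$ at $\Read(a_h)$. Call the resulting state $S_\alpha$. A token $a_h$ with $1\le h\le i$ is in $S_\alpha$ if and only if $\alpha_h=1$. Let $\tau(\alpha)$ be the highest token in $S_\alpha$ whose index is at most $i$. It exists because $a_0\in S_\alpha$. We prove the following by downward induction on $i$.
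\begin{quote}
Among the tokens of index at most $i$, the set $\teq(S_\alpha)$ contains exactly $\tau(\alpha)$ if $\Phi_\alpha$ is true, and none if $\Phi_\alpha$ is false.
\end{quote}
For $i=0$, this is the desired statement.

Let $i=n$. All remaining stages are $\Read$ or $\Test$ stages, and we follow the map $S\mapsto S^+$ until time $L+1$. By Lemma~\ref{lem:step}, this does not change which tokens are selected. The bit $b_{h,1}$ is present at its stage if and only if $\alpha_h=0$. The bit $b_{h,r+1}$ is present at its stage if and only if $b_{h,r}$ was absent at its own. So a tested bit is present at its stage if and only if its literal is true. Consequently, $f_j$ is present at $\Read(f_j)$ if and only if $\alpha$ satisfies $C_j$, and exactly in this case $z_j$ is removed. The final state thus consists of the points $z_j$ of the unsatisfied clauses and the tokens of $S_\alpha$. It is transitive, and $\teq$ selects only its highest vertex. This is $\tau(\alpha)$ if all clauses are satisfied, and some $z_j$ otherwise.

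Now let $1\le i\le n$ and $\alpha\in\{0,1\}^{i-1}$, and assume the claim for $\alpha0$ and $\alpha1$. We apply Lemma~\ref{lem:choose} to $S=S_\alpha$.

If $Q_i=\exists$, the next stage is $\Read(a_i)$. By Lemma~\ref{lem:step}, we have $a_i\in\teq(S^1)$, and $\teq$ selects the same tokens from $S^0$ and $S^1$ as from $S_{\alpha0}$ and $S_{\alpha1}$, respectively. Moreover, $\tau(\alpha0)=\tau(\alpha1)=\tau(\alpha)$. So a token of index less than $i$ is in $\teq(S)$ if and only if it equals $\tau(\alpha)$ and at least one of $\Phi_{\alpha0}$ and $\Phi_{\alpha1}$ is true.

If $Q_i=\forall$, then $S^0=S_{\alpha0}$ and $S^1=S_{\alpha1}$, with $\tau(\alpha0)=\tau(\alpha)$ and $\tau(\alpha1)=a_i$. By induction, $\teq(S^1)$ contains no token of index less than $i$, and it contains $a_i$ if and only if $\Phi_{\alpha1}$ is true. So a token of index less than $i$ is in $\teq(S)$ if and only if it equals $\tau(\alpha)$ and both $\Phi_{\alpha0}$ and $\Phi_{\alpha1}$ are true.
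\end{proof}

The number of dominators in Theorem~\ref{thm:teq} is also optimal unless $\mathrm P=\mathrm{PSPACE}$. If every nonempty subtournament has a vertex with at most one dominator, then $\teq$ can be computed in polynomial time \citep{DiTe26}, as can also be seen from parts (a) and (d) of Lemma~\ref{lem:teq}.

\subsection{Ranked Pairs}

\emph{Ranked pairs} \citep{Tide87} goes through the ordered pairs of distinct alternatives by non-increasing margin. It \emph{locks} each pair unless this would create a cycle of locked pairs. The result is a linear order. We consider the neutral version of the rule: an \emph{RP ranking} is an order obtained for some way of breaking ties between equal margins, and the winners are the top alternatives of the RP rankings. \citet{BrFi12} showed that the winner problem is NP-complete, and \citet{BBG+19} extended this to $k=8$ and $k\ge10$.

We use the following characterization \citep{ZaTi89,BrFi12}. A sequence of alternatives \emph{descends} in a ranking if each of its members is ranked above the next.

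\begin{lemma}[\citealp{ZaTi89}]\label{lem:stack}
A linear order is an RP ranking if and only if, whenever it ranks $x$ above $y$, there is a descending sequence from $x$ to $y$ in which every consecutive pair has margin at least $\mu(y,x)$.
\end{lemma}

This condition can be checked in polynomial time, so the winner problem is in NP. It also implies that every RP ranking respects all unanimous pairs, since these form a partial order.

For three voters, all majorities that are not unanimous have the same margin. This lets us build rankings by insertion, as in the classical proof that every tournament has a Hamiltonian path.

\begin{theorem}\label{thm:rp-easy}
For $k\le3$ voters, the set of ranked pairs winners can be computed in polynomial time.
\end{theorem}

\begin{proof}
Call an ordering of a set of alternatives \emph{good} if it respects the unanimous pairs within the set and every consecutive pair has nonnegative margin. By Lemma~\ref{lem:stack}, every RP ranking is good. Conversely, let a good ordering of $V$ rank $x$ above $y$. Then $(y,x)$ is not unanimous, so $\mu(y,x)\le k-2$. As $k\le3$ and all margins have the parity of $k$, every nonnegative margin is at least $k-2$. The sequence of all alternatives from $x$ down to $y$ therefore satisfies the condition of Lemma~\ref{lem:stack}. So the RP rankings are exactly the good orderings of $V$.

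To test whether $c$ is a winner, reject if $c$ has a Pareto dominator. Otherwise, start with $S=\{c\}$ and repeat the following step as long as possible: add to $S$ an alternative $y\notin S$ such that all Pareto dominators of $y$ are in $S$ and $\mu(x,y)\ge0$ for some $x\in S$. Accept if and only if $S=V$ in the end.

Throughout, $S$ contains all Pareto dominators of its members. We claim that it also has a good ordering that starts with $c$. When $y$ is added, insert it directly after the last $x$ with $\mu(x,y)\ge0$. Then $y$ beats the alternative after it, if there is one. It comes after all its Pareto dominators, and it is not a Pareto dominator of any member of $S$. So the ordering remains good, and $c$ is a winner if the algorithm accepts.

Conversely, suppose that some good ordering of $V$ starts with $c$ and that $S\ne V$. Let $y$ be the first alternative in this ordering that is not in $S$. Its Pareto dominators and its immediate predecessor are in $S$, so $y$ can be added. The algorithm thus ends with $S=V$.
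\end{proof}

With a fourth voter, there can be cycles that contain unanimous pairs, and these can be used to encode choices. Our variable gadget is a lengthened form of the cycle with two heavy arcs used by \citet{BrFi12}.

\begin{theorem}\label{thm:rp-hard}
For every fixed $k\ge4$, the winner problem of ranked pairs is NP-complete for $k$ voters.
\end{theorem}

\begin{proof}
It suffices to prove hardness for $k\in\{4,5\}$. Take an instance of \textsc{3Sat}. The alternatives are a decision vertex $c$, the occurrences, two vertices $z_j,z_j'$ for each clause, and eight vertices $p_i,y_i,y_i',r_i,\bar p_i,\bar y_i,\bar y_i',\bar r_i$ for each variable. Let $G_i$ consist of these eight vertices together with $O_i$ and $\bar O_i$. We abbreviate the lists $y_i\,y_i'$, $\bar y_i\,\bar y_i'$, and $z_j\,z_j'$ by $Y_i$, $\bar Y_i$, and $Z_j$. The first four voters are
\begin{align*}
1:\quad& \prod_{i=1}^n\bigl(Y_i\,r_i\,\bar p_i\,\bar Y_i\,\bar r_i\bigr)\quad\prod_{j=1}^m\bigl(K_j\,Z_j\bigr)\quad c\quad p_1\cdots p_n,\\
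2:\quad& \prod_{j=m}^1\bigl(\rev{K_j}\,Z_j\bigr)\quad\prod_{i=n}^1\bigl(\bar Y_i\,\bar r_i\,p_i\,Y_i\,r_i\bigr)\quad c\quad \bar p_n\cdots\bar p_1,\\
3:\quad& c\quad\prod_{i=1}^n\bigl(r_i\,O_i\,\bar p_i\,\bar Y_i\ \ \bar r_i\,\bar O_i\,p_i\,Y_i\bigr)\quad Z_1\cdots Z_m,\\
4:\quad& Z_m\cdots Z_1\quad c\quad\prod_{i=n}^1\bigl(\bar r_i\,\rev{\bar O_i}\,p_i\,Y_i\ \ r_i\,\rev{O_i}\,\bar p_i\,\bar Y_i\bigr).
\end{align*}
For $k=5$, the fifth voter ranks the following classes in this order, and arbitrarily within each class:
\[
5:\quad \{z_j'\}_j\quad c\quad \{y_i',\bar y_i'\}_i\quad\{r_i,\bar r_i\}_i\quad\{p_i,\bar p_i\}_i\quad\{y_i,\bar y_i\}_i\quad\textstyle\bigcup_jK_j\quad\{z_j\}_j.
\]

Call a pair \emph{strong} if at most one voter opposes it, that is, if its margin is at least $k-2$. The pairs $(r_i,\bar p_i)$ and $(\bar r_i,p_i)$ are unanimous. For $o\in O_i\cap K_j$ and $\bar o\in\bar O_i\cap K_j$, all arcs of the following two cycles are strong. Each arc is labeled with the only voter who may oppose it.
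\begin{equation}\label{eq:cycles}
\begin{gathered}
c\xrightarrow{2}p_i\xrightarrow{1}y_i\xrightarrow{5}y_i'\xrightarrow{3}r_i\xrightarrow{2}o\xrightarrow{4}z_j\xrightarrow{5}z_j'\xrightarrow{3}c,\\
c\xrightarrow{1}\bar p_i\xrightarrow{2}\bar y_i\xrightarrow{5}\bar y_i'\xrightarrow{4}\bar r_i\xrightarrow{2}\bar o\xrightarrow{4}z_j\xrightarrow{5}z_j'\xrightarrow{3}c.
\end{gathered}
\end{equation}
A strong pair is supported by at least three of the first four voters. In particular, it is supported by both voters 1 and 2 or by both voters 3 and 4. This has three consequences for a strong pair $(u,v)$.
\begin{enumerate}
\item[(i)] \emph{If $v\in G_i\setminus\{p_i,\bar p_i\}$, then $u\in G_i$.}
Voters 1 and 2 both prefer $v$ to $c$. For any other $u\notin G_i$, voters 3 and 4 disagree on $\{u,v\}$, so it suffices to see that voter 1 or voter 2 prefers $v$. If $u$ is some $p_h$ or $\bar p_h$, one of them ranks $u$ below $c$ and hence below $v$. If $u\in Z_j$ and $v\in K_j$, both prefer $v$. In all other cases they disagree.
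\item[(ii)] \emph{If $v\in O_i$, then $u=r_i$, and if $v\in\bar O_i$, then $u=\bar r_i$.}
By (i), $u\in G_i$. The only members of $G_i$ that voter 2 prefers to $v$ are occurrences, and voters 1 and 2 order the occurrences oppositely. So voters 3 and 4 both prefer $u$ to $v$, which leaves only the stated vertex.
\item[(iii)] \emph{If $v\in Z_j$ and $u\notin Z_j$, then $u\in K_j$.}
Voters 3 and 4 disagree on $\{u,v\}$, and voters 1 and 2 both prefer $u$ only if $u\in K_j$.
\end{enumerate}

Suppose that some RP ranking has $c$ at the top. Call a vertex \emph{attained} if there is a descending sequence of strong pairs from $c$ to it. Since $(z_j',c)$ is strong, Lemma~\ref{lem:stack} shows that every $z_j'$ is attained. By (iii) and (ii), each clause $C_j$ contains a literal $x_i$ with $r_i$ attained or a literal $\neg x_i$ with $\bar r_i$ attained. We claim that $r_i$ and $\bar r_i$ are not both attained. By (i), the highest-ranked attained vertex of $G_i$, if there is one, is $p_i$ or $\bar p_i$. If it is $p_i$, then its Pareto dominator $\bar r_i$ is ranked higher and so is not attained. If it is $\bar p_i$, the same holds for $r_i$. Setting $x_i$ to true exactly when $r_i$ is attained therefore satisfies the formula.

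Conversely, fix a satisfying assignment and consider the linear order
\[
R=c\quad\prod_{i=1}^nR_i\quad Z_1\cdots Z_m,\qquad
R_i=\begin{cases}
\bar Y_i\,\bar r_i\,\bar O_i\,p_i\,Y_i\,r_i\,O_i\,\bar p_i&\text{if $x_i$ is true,}\\
Y_i\,r_i\,O_i\,\bar p_i\,\bar Y_i\,\bar r_i\,\bar O_i\,p_i&\text{if $x_i$ is false.}
\end{cases}
\]
This order respects all unanimous pairs. To see this, note that voters 3 and 4 agree only on the pairs $(c,v)$ with $v\in G_i$, on the pairs $(z_j,z_j')$, and on pairs within one of the lists $r_i\,O_i\,\bar p_i\,\bar Y_i$ and $\bar r_i\,\bar O_i\,p_i\,Y_i$. The order $R$ sides with them on all these pairs, with the following exceptions. If $x_i$ is true, it ranks $\bar Y_i$ above $r_i$, $O_i$, and $\bar p_i$. Here voter 2 agrees with $R$ for $r_i$ and $\bar p_i$, and voter 1 agrees for $O_i$. If $x_i$ is false, it ranks $Y_i$ above $\bar r_i$, $\bar O_i$, and $p_i$, and so does voter 1.

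Now run ranked pairs, breaking ties in favor of the pairs that agree with $R$. The only possible margin above $k-2$ is $k$. So all strong pairs that agree with $R$ are considered before any pair that does not, and they are all locked. Every clause has a true literal, so by \eqref{eq:cycles} these pairs contain paths from $c$ to every $z_j$ and every $z_j'$. Hence $(z_j,c)$ and $(z_j',c)$ are never locked. For $v\in G_i$, all voters other than 1 and 2 prefer $c$ to $v$. So $\mu(c,v)\ge0$, and $(c,v)$ is considered before $(v,c)$. As long as no pair ending in $c$ is locked, $(c,v)$ creates no cycle and is locked, which blocks $(v,c)$. By induction, no pair ending in $c$ is ever locked, and $c$ is a winner.
\end{proof}

All three reductions use $O(n+m)$ alternatives. Under the exponential time hypothesis, \textsc{3Sat} cannot be solved in time $2^{o(n+m)}$ \citep{IPZ01}. This gives the following bound.

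\begin{corollary}\label{cor:eth}
Unless the exponential time hypothesis fails, none of the problems in Theorems~\ref{thm:banks}, \ref{thm:teq}, and~\ref{thm:rp-hard} can be solved in time $2^{o(|V|)}$.
\end{corollary}

For the Banks set and $\teq$, the exponent is optimal up to a constant factor. Both can be computed in time $2^{|V|}|V|^{O(1)}$ by going through all subsets of $V$ in order of size.

\section{Conclusion and Future Work}\label{sec:conclusion}

\begin{table}[tb]
\centering
\begin{tabular}{llll}
\toprule
Voting rule & Bachmeier et al. & Optimal & Result\\
\midrule
Banks set & $5$ & $3$ & NP-complete (Theorem~\ref{thm:banks})\\
$\teq$ & $7$ & $3$ & PSPACE-complete (Theorem~\ref{thm:teq})\\
Ranked pairs & $8$ ($k\neq9$) & $4$ & NP-complete (Theorems~\ref{thm:rp-easy} and~\ref{thm:rp-hard})\\
\midrule
Kemeny ranking & $7$ & $3$ & NP-hard (Peters; Madarasi)\\
Slater ranking & $7$ & $3$ & NP-hard (Peters; Madarasi)\\
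\bottomrule
\end{tabular}
\caption{The number $k$ of voters from which each rule is hard. Below the optimal number, the problem can be solved in polynomial time. The first two rows refer to odd $k$. The last two rows are due to \citet{Pete26} and \citet{Mada26}.}
\label{tbl:results}
\end{table}

We have determined the complexity of the Banks set, $\teq$, and ranked pairs for every fixed number of voters. Together with the recent results on Kemeny's and Slater's rules, this replaces each of the five bounds of \citet{BBG+19} by the optimal one (Table~\ref{tbl:results}). Four of the rules are hard as soon as the majority relation can have cycles. Ranked pairs needs one more voter.

Two questions seem natural. First, some Banks winner and some ranked pairs winner can always be found in polynomial time, whereas for $\teq$ this is open \citep{DiTe26}. The case of three voters may be a good place to start. Second, the reduction of \citet{Pete26} increases the size of the instance by a polynomial factor. It would be interesting to know whether Corollary~\ref{cor:eth} extends to Kemeny's rule with three voters, or whether that problem has a subexponential algorithm.

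\end{document}
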